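\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation and terminology}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Et}{\mathrm{\acute Et}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
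\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}

\title{Descent and Riemann--Roch for adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Algebraic $K$-theory becomes accessible once it can be computed locally. For schemes this was achieved by Thomason. The $K$-theory of perfect complexes is a Nisnevich sheaf \cite{TT90}, and after chromatic localization it satisfies \'etale hyperdescent \cite{Tho85}, which ties it to \'etale cohomology. Both results were extended to arbitrary localizing invariants in \cite{CMNN20} and \cite{CM21}.

On an adic space perfect complexes do not suffice, because restriction to a rational subset involves a completion. Earlier treatments therefore went through formal models; see \cite{KST19}. Andreychev \cite{And23} instead uses the category $\Nuc(X)$ of nuclear sheaves, built on the condensed mathematics of Clausen and Scholze, together with Efimov's extension of localizing invariants to dualizable categories. His thesis culminates in a descent theorem and a Riemann--Roch theorem resting on it. We give shorter proofs of both.

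Fix a prime $p$ and a height $n$, and let $L=L_n^f$ be the corresponding finite localization of $p$-local spectra. Write $\kappa(x)$ for the completed residue field of a point $x$.

\begin{theorem}[cf.\ {\cite[S\"atze 5.12, 5.14]{And23}}]\label{descent}
Let $X$ be a quasi-compact quasi-separated analytic adic space and $F$ a localizing invariant with values in a stable $\infty$-category, not necessarily commuting with filtered colimits. Put $\cF(U)=F(\Nuc(U))$ for $U$ in the \'etale site of $X$.
\begin{enumerate}[(i)]
\item $\cF$ is a Nisnevich sheaf.
\item If $F$ takes values in $L$-local spectra, then $\cF$ is an \'etale sheaf. It is hypercomplete if $X$ has finite Krull dimension and every $\kappa(x)$ has finite virtual $p$-cohomological dimension.
\end{enumerate}
\end{theorem}

In \cite{And23} the virtual cohomological dimensions of the henselized residue fields are assumed to be uniformly bounded. This implies our hypothesis, since $\kappa(x)$ is the henselized residue field of the rank one generization of $x$. No uniform bound is needed here.

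\begin{theorem}[{\cite[Satz 6.1]{And23}}]\label{grr}
Let $S$ be a quasi-compact quasi-separated noetherian analytic adic space of finite Krull dimension, with $p$ invertible in $\cO_S^+$ and $\sup_s\mathrm{vcd}_p\,\kappa(s)<\infty$. Let $f\colon X\to Y$ be a map of smooth proper $S$-spaces. Then
\[\Td(Y)\cdot\ch(f_!(-))\simeq f_\sharp\bigl(\Td(X)\cdot\ch(-)\bigr)\]
as maps $\KK(\Nuc(X_U))\to\bigoplus_m R\Gamma(Y_U,\Q_p(m))[2m]$ of presheaves of spectra in $U\in\Et_S$. Here $\KK$ is non-connective $K$-theory, and $f_!$ and $f_\sharp$ are the direct images in $K$-theory and in \'etale cohomology.
\end{theorem}

There are three main simplifications.

\emph{Nisnevich descent.} The locus over which an \'etale map $V\to X$ has exactly one sheet is the image of $V$ minus the image of $V\times_XV\smallsetminus\Delta$. It is visibly constructible, and excision then gives descent directly. This replaces the theory of degrees, splitting sequences and $cd$-structures in \cite[Anhang A]{And23}.

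\emph{Hyperdescent.} The ordinary local rings of an analytic adic space are already henselian. We can therefore apply the method of Clausen and Mathew \cite{CM21}, which exploits module structures over $K$-theory, to ordinary stalks. Vanishing of Tate constructions shows that Galois descent passes to these stalks. The points and the homotopy dimension of the Nisnevich topos, and the cohomological dimension of $X$, play no role.

\emph{Riemann--Roch.} A single Adams operation splits the rationalized $K(1)$-local $K$-theory. It splits the spectrum of linear maps to which $f_!$ belongs in the same way, so $f_!$ is described by one cohomology class. We compute this class from the diagonal. This replaces the pro-\'etale site and solid spectra of \cite[\S6]{And23}, the K\"unneth formula, and the appeal to the uniqueness theorem for direct images of \cite[Lecture 15]{CS26}.

No result of \cite{And23} is used. The deep results we cite are stated where they are needed. They concern solid modules, Efimov's $K$-theory, the $K$-theory of rings, and coherent and \'etale duality, and the original proof rests on them too, directly or through \cite{CM21}. We know of no other proof of either theorem in this generality; the recent refinement of Nisnevich descent in \cite{DYZ26} is deduced from Andreychev's theorem.

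The paper is organized as follows. Section 2 contains a gluing lemma for dualizable categories. Sections 3 and 4 show that $\Nuc(X)$ is dualizable, first for affinoids and then in general. Section 5 proves Theorem~\ref{descent}, and Section 6 proves Theorem~\ref{grr}. Appendix A treats \'etale and Nisnevich covers, and Appendix B a criterion for hypercompleteness.

\medskip\noindent\textbf{Suggestions for reading.} The appendices are independent of the main text. Appendix A is first used in \S4, and Appendix B in \S5.

\begin{notation}
Adic spaces are analytic, quasi-compact and quasi-separated, and affinoids are complete and Tate. The \'etale site of $X$ is $\Et_X$. As in \cite{And23}, we take for granted that this site exists, that is, that finite \'etale covers of its affinoids are again sheafy. This is automatic for noetherian and for perfectoid spaces. A \emph{Galois cover} is a finite \'etale torsor under a finite group. Categories are $\infty$-categories, tensor products are derived, and $K$ is connective $K$-theory.
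\end{notation}

\section{Gluing dualizable categories}

We begin with the two facts about large categories that we need. A functor of presentable stable categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if its right adjoint does so too. A \emph{localization} is a strongly continuous functor with fully faithful right adjoint. A category is \emph{dualizable} if it is a retract, through continuous functors, of a compactly generated one. The kernel of a localization is a retract of its source.

\begin{theorem}[{Efimov \cite{Efi24}, \cite[Theorem 10]{Hoy18}}]\label{efimov}
A localizing invariant $F$ extends uniquely along $\Ind$ to a localizing invariant of dualizable categories and strongly continuous functors. In particular, a localization $\cC\to\cD$ of dualizable categories gives a fibre sequence $F(\ker)\to F(\cC)\to F(\cD)$.
\end{theorem}

The next lemma is known in greater generality \cite{Efi24}. We include a direct proof.

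\begin{lemma}\label{glue}
Let $j_i^*\colon\cC_i\to\cC_0$, $i=1,2$, be localizations of dualizable categories. Then $\cC=\cC_1\times_{\cC_0}\cC_2$ is dualizable.
\end{lemma}

\begin{proof}
For a continuous functor $\Phi\colon\cC_2\to\cC_1$, let $\mathcal L(\Phi)$ be the category of triples $(c_1,c_2,\alpha\colon c_1\to\Phi c_2)$. The objects $(d,0,0)$ and $(0,d,0)$ corepresent $\Hom(d,\fib\alpha)$ and $\Hom(d,c_2)$. Hence $\mathcal L(\Phi)$ is compactly generated if both $\cC_i$ are. In general write $\mathrm{id}_{\cC_i}=r_is_i$, factoring through a compactly generated category. Then $\mathcal L(\Phi)$ is a retract of $\mathcal L(s_1\Phi r_2)$, so it is dualizable.

Now take $\Phi=j_{1*}j_2^*$. Then $\cC\subset\mathcal L(\Phi)$ consists of the triples for which $j_1^*c_1\to j_2^*c_2$ is invertible. Replacing $c_2$ by $c_2\times_{j_{2*}j_2^*c_2}j_{2*}j_1^*c_1$ defines a continuous retraction onto $\cC$.
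\end{proof}

\section{Nuclear modules}

In this section we describe nuclear modules over a Tate ring. The argument is that of Clausen--Scholze and \cite[\S3]{And23}. Working with a single pseudo-uniformizer lets us replace weak proregularity and derived completion by a two-term resolution.

For a Huber pair $(A,A^+)$, the category $\cD(A,A^+)$ of modules over $(A,A^+)_\blacksquare$ is a reflective subcategory of the solid $A$-modules, stable under colimits and internal Hom \cite{CS20,And21}. Its tensor product is the reflection of $\otimes_A$. It is compactly generated by the free modules $P_\Sigma$ on profinite sets $\Sigma$. An object $M$ is \emph{nuclear} if $(P^\vee\otimes M)(*)\to\Hom(P,M)$ is invertible for all compact $P$. Nuclear objects are stable under shifts and colimits.

Let $R=\Z[[t]]$. A \emph{lattice} is a $t$-torsion-free, $t$-adically complete $R$-module $M$, viewed as the solid module $\lim M/t^k$. Let $c_0(I,M)$ be the completion of $\bigoplus_IM$, and put $c_0(I,M[1/t])=c_0(I,M)[1/t]$. We use two standard facts from \cite[Lectures III, V, VI]{CS19}:
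\[\textstyle\prod_IR\otimes_R\prod_JR=\prod_{I\times J}R,\qquad R\underline{\Hom}(\Z[\Sigma],M)=c_0(I,M),\]
where in the second formula $I$ is a basis of the free abelian group $C(\Sigma,\Z)$.

\begin{lemma}\label{lattice}
Every lattice $M$ has a resolution $0\to c_0(J',R)\to c_0(J,R)\to M\to0$, and $c_0(I,R)\otimes_RM=c_0(I,M)$.
\end{lemma}

\begin{proof}
Lift generators of $M/t$ to a surjection $c_0(J,R)\to M$. Its kernel $N$ is a lattice, and $N/t\subset\bigoplus_J\Z$ is free, so $N\cong c_0(J',R)$. The sequence is exact modulo each $t^k$. It is therefore exact as a sequence of condensed modules, and remains so under $c_0(I,-)$. This reduces the second claim to $M=c_0(J,R)$.

The module $c_0(I,R)$ is the filtered union of the products $\prod_it^{a(i)}R$, where $a\colon I\to\mathbb N\cup\{\infty\}$ tends to infinity. So $c_0(I,R)\otimes_Rc_0(J,R)$ is the union of the products $\prod_{i,j}t^{a(i)+b(j)}R$. Any $h$ tending to infinity on $I\times J$ dominates such a sum: take $a(i)=\lfloor\frac12\min_jh(i,j)\rfloor$, and $b$ likewise. The union is therefore $c_0(I\times J,R)$.
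\end{proof}

\begin{theorem}\label{modules}
Let $A$ be a Tate ring or a ring of definition of one, made an $R$-algebra by sending $t$ to a pseudo-uniformizer. The nuclear objects of $\cD(A,A^+)$ form the subcategory $\Nuc(A)$ generated under shifts and colimits by the $c_0(I,A)$. It is dualizable and independent of $A^+$. For a map $A\to B$ of such $R$-algebras, $\Nuc(B)=\Mod_B(\Nuc(A))$, and pullback is $-\otimes_AB$.
\end{theorem}

\begin{proof}
Let $\cN(A)$ be the category of solid $A$-modules generated by the $c_0(I,A)$, or equivalently by the $P_\Sigma^\vee$. It lies in $\cD(A,A^+)$. By Lemma~\ref{lattice}, $c_0(I,A)=c_0(I,R)\otimes_RA$ and $c_0(I,A)\otimes_Ac_0(J,A)=c_0(I,c_0(J,A))$. So $\cN(A)$ is stable under $\otimes_A$ and consists of nuclear objects.

The formula $\Hom(P,\rho M)=(P^\vee\otimes M)(*)$, for compact $P$, defines a continuous endofunctor $\rho$ of $\cD(A,A^+)$ which is the identity on nuclear objects. Fix $M$. On compact objects, the exact functor $(-\otimes M)(*)$ is a filtered colimit $\colim\Hom(P_\alpha,-)$ with $P_\alpha$ compact. By continuity this identity holds on all objects. Hence
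\[\Hom(P,\rho M)=\colim\Hom(P_\alpha,P^\vee)=\Hom(P,\colim P_\alpha^\vee),\]
and $\rho M\in\cN(A)$. Thus $\cN(A)$ is the category of all nuclear objects, and $\rho$ exhibits it as a retract of $\cD(A,A^+)$.

By Lemma~\ref{lattice}, every object of $\cN(A)$ lies in $\cN(R)$. Conversely, an $A$-module lying in $\cN(R)$ is, by the bar resolution, a colimit of modules $A\otimes_RN$ with $N\in\cN(R)$. So $\cN(A)=\Mod_A(\cN(R))$, which gives the last assertion.
\end{proof}

\section{Nuclear sheaves}

We now globalize. On affinoids, $U\mapsto\Nuc(\cO(U))$ satisfies descent for open covers \cite[Theorem 5.42]{And21}, and $\Nuc(X)$ is defined by gluing. We show that it is dualizable and satisfies \'etale descent. The starting point is a base change formula, whose proof follows \cite[\S1.8]{Ked19}.

\begin{lemma}\label{tensor}
Let $V\to U$ be a rational localization, a finite \'etale map or a relative closed disc, and let $U'\to U$ be a map of affinoids. Provided $V\times_UU'$ is an adic space,
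\begin{equation}\label{bc}
\cO(V)\otimes_{\cO(U)}\cO(U')=\cO(V\times_UU').
\end{equation}
\end{lemma}

\begin{proof}
The finite \'etale case is clear, and the case of a disc follows from Lemma~\ref{lattice}. A rational localization is a composite of localizations of the forms $U_+=\{|a|\le1\}$ and $U_-=\{|a|\ge1\}$, with $a\in A=\cO(U)$. It suffices to show that $T-a$ and $1-aT$ act on $A\langle T\rangle$ as closed embeddings. For then $\cO(U_\pm)$ are their cones, the same holds over $U'$, and the case of a disc applies.

As $A$ is sheafy, $A\to\cO(U_+)\times\cO(U_-)$ is a closed embedding. Over each factor, our two elements are unit multiples of $T-b$ or $1-bT$, with $b$ in a ring of definition $A_0$. These are non-zero-divisors in $(A_0/t^k)[T]$ for all $k$, and so act as closed embeddings.
\end{proof}

\begin{theorem}\label{sheaves}
\begin{enumerate}[(i)]
\item For $f\colon Y\to X$, the functor $f^*$ on nuclear sheaves has a continuous $\Nuc(X)$-linear right adjoint $f_*$. It commutes with every base change for which \eqref{bc} holds locally, in particular with \'etale base change. If $f$ is an open immersion, $f^*$ is a localization.
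\item $\Nuc(X)$ is dualizable.
\item $\Nuc$ is a sheaf on $\Et_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For affinoid $X$ and $Y$, the functor $f_*$ is restriction of scalars, by Theorem~\ref{modules}. For affinoid $X$ and arbitrary $Y$ it is a finite limit of such functors applied to restrictions: use Mayer--Vietoris, first for $Y$ open in an affinoid and then in general. So $f_*$ is continuous and linear, and it commutes with the stated base changes. These include rational localizations, so the functors $f_*$ glue over any $X$. For an open immersion, base change along $f$ itself gives $f^*f_*=\mathrm{id}$.

(ii) Induct on the number of affinoids covering $X$, using (i) and Lemma~\ref{glue}.

(iii) By Corollary~\ref{generate} it suffices to treat a Galois cover $A\to B$. This map splits as a map of $A$-modules. So $B$ is a descendable algebra in $\Nuc(A)$, and modules descend along it \cite[Proposition 3.22]{Mat16}.
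\end{proof}

\section{Localizing invariants and descent}

By Theorems~\ref{efimov} and~\ref{sheaves}, the presheaf $\cF=F(\Nuc(-))$ is defined. In this section we prove Theorem~\ref{descent}. We start with excision.

\begin{lemma}\label{excision}
Let $V\to U$ be \'etale with open and closed diagonal $\Delta$. Let $W\subset U$ be a quasi-compact open such that $V\sqcup W\to U$ is surjective and $V\times_UV\smallsetminus\Delta$ lies over $W$. Then
\[\fib\bigl(\cF(U)\to\cF(W)\bigr)\simeq\fib\bigl(\cF(V)\to\cF(V\times_UW)\bigr).\]
\end{lemma}

\begin{proof}
The functor $N(T)=\ker(\Nuc(T)\to\Nuc(T\times_UW))$ is a sheaf on $\Et_U$ and vanishes on objects lying over $W$. Each term of the \v Cech nerve of $V\sqcup W\to U$ is the disjoint union of a diagonal copy of $V$ and an object over $W$. So $N$ sends this nerve to the constant cosimplicial category $N(V)$, and $N(U)\simeq N(V)$. Now apply Theorem~\ref{efimov}.
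\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}(i)]
Composing with the functors $\Hom(d,-)$, we may assume that $F$ takes values in spectra. Since $X$ is arbitrary, it suffices to treat a Nisnevich covering sieve $\mathcal S$ of $X$ itself. Put
\[G(U)=\fib\Bigl(\cF(U)\to\lim_{T\in\mathcal S}\cF(U\times_XT)\Bigr).\]
We must show that $G(X)=0$. The presheaf $G$ vanishes on $\emptyset$ and on all members of $\mathcal S$. It satisfies the conclusion of Lemma~\ref{excision}, because the hypotheses of that lemma are stable under base change.

For each $x\in X$ choose $V_x\in\mathcal S$ as in Lemma~\ref{onesheet}. Let $U_x$ and $W_x$ be the images in $X$ of $V_x$ and of $V_x\times_XV_x\smallsetminus\Delta$. They are quasi-compact and open, and $x\in U_x\smallsetminus W_x$. The constructible topology is compact, so finitely many sets $U_i\smallsetminus W_i$ cover $X$.

Choose a maximal chain $\emptyset=O_0\subset\dots\subset O_m=X$ in the finite lattice of opens generated by the $U_i$ and $W_i$. By maximality, $O_k\smallsetminus O_{k-1}$ is contained in, or disjoint from, each generator. It therefore lies in some $U_i\smallsetminus W_i$. Excision for $V_i\times_XO_k\to O_k$ and $W=O_{k-1}$ gives
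\[\fib\bigl(G(O_k)\to G(O_{k-1})\bigr)=\fib\bigl(G(V_i\times_XO_k)\to G(V_i\times_XO_{k-1})\bigr)=0.\]
Hence $G(X)=G(\emptyset)=0$.
\end{proof}

For the \'etale topology we need the following theorem about rings.

\begin{theorem}[{\cite[\S1.2, Theorem 5.1, Proposition 5.4]{CMNN20}}]\label{cmnn}
Let $A\to B$ be a Galois extension of commutative rings with finite group $\Gamma$.
\begin{enumerate}[(i)]
\item Every additive invariant of $A$-linear categories with values in $L$-local spectra satisfies descent along $A\to B$. It need not commute with filtered colimits.
\item $(LK(B))^{t\Gamma}=0$.
\end{enumerate}
\end{theorem}

Part (ii) is the mechanism behind (i). The Tate construction is an $L$-local $\mathbb E_\infty$-ring in which the rational unit $[B]\in K_0(A)$ vanishes, so it is zero by May's nilpotence theorem.

\begin{proof}[Proof of Theorem~\ref{descent}(ii)]
Let $A$ be the ring of an affinoid in $\Et_X$. The functor $\cC\mapsto F(\Ind\cC\otimes_{\cD(A)}\Nuc(A))$ is an additive invariant of $A$-linear categories; the tensor product is dualizable because the algebraic derived category $\cD(A)$ is rigid. For $B$ finite \'etale over $A$, its value on $\Perf(B)$ is $F(\Nuc(B))$, by Theorem~\ref{modules}. So $\cF$ satisfies descent for Galois covers of affinoids. By part (i) and Corollary~\ref{generate}, it is an \'etale sheaf.

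Put $\cK(U)=LK(\cO(U))$. By Theorem~\ref{criterion}, hypercompleteness follows once the unit map $\cF\to\cK\otimes\cF$ of presheaves has a retraction. Consider the additive invariant of small stable categories
\[E(\cC)=\Hom_{\mathrm{PSh}(\Et_X)}\bigl(\cF,\ F(\Ind\cC\otimes\Nuc(-))\bigr).\]
The universal property of $K$-theory says that $\Hom(K,E)=E(\mathrm{Sp}^\omega)$; see \cite{BGT13}, and \cite{HLS24} for the version without conditions on filtered colimits. So $\mathrm{id}_\cF$ yields a unital pairing $K(\cC)\otimes\cF(U)\to F(\Ind\cC\otimes\Nuc(U))$, natural in $\cC$ and $U$. Take $\cC=\Perf(\cO(U))$ and compose with its action on $\Nuc(U)$. Since $L$ is smashing, $K(\cO(U))\otimes\cF(U)=\cK(U)\otimes\cF(U)$, and we obtain the retraction.
\end{proof}

\section{Grothendieck--Riemann--Roch}

We now prove Theorem~\ref{grr}. We recall the two direct images, construct the Chern character, and then compare the direct images. Apart from objects of \'etale sites, all spaces in this section are smooth and separated over $S$. For a proper map $f\colon X\to Y$, put $e=\dim(X/S)-\dim(Y/S)$; we may assume that it is constant.

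Call a base change of $f$ \emph{admissible} in either of two cases: it is the restriction to an open of $Y$, or $f$ is a map of smooth $T$-spaces and we pull back along some $T'\to T$. Smooth maps are locally composites of the maps in Lemma~\ref{tensor}, so $f_*$ on nuclear sheaves commutes with admissible base change. We use the following foundational results.

\begin{enumerate}[(a)]
\item \emph{Coherent duality} \cite[Lecture IX]{Sch22}. The right adjoint of $f_*$ on solid sheaves is $f^*$ twisted by a shifted line bundle. Hence $f_*\colon\Nuc(X)\to\Nuc(Y)$ is strongly continuous, and $f_!$ is the induced map on $\KK$. Since $\KK$ is lax monoidal \cite{Efi24}, Theorem~\ref{sheaves} shows that $f_!$ is a map of modules over the presheaf $\KK(\Nuc(-))$ on $\Et_Y$, compatible with admissible base change.

\item \emph{\'Etale cohomology} \cite[\S2.8, \S4.1]{Hub96}. For $U\in\Et_X$, let $U'=U(\zeta_{p^2})$ be the cyclotomic cover, with group $\Lambda=(\Z/p^2)^\times$. The spaces $U'$ have uniformly bounded $p$-cohomological dimension. The derived direct image $f_*\mathbb F_p$ commutes with base change.

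\item \emph{Poincar\'e duality} \cite[\S7]{Hub96}, \cite[\S\S3, 6]{LRZ24}. Duality over $S$ gives $f^!\Z/p^k=\Z/p^k(e)[2e]$, and the counit defines $f_\sharp$. Thus $\tau\mapsto f_\sharp(\tau\cdot-)$ is an equivalence
\[f_*\Z_p(e)[2e]\simeq\underline{\Hom}_{\Z_p}(f_*\Z_p,\Z_p).\]
The maps $f_\sharp$ satisfy the projection formula and are compatible with composition and admissible base change. For a smooth divisor $i\colon D\to Y$ one has $i_\sharp1=c_1(\cO(D))$. The projective bundle formula holds.

\item \emph{Continuity} \cite{Efi25}. If a ring $A_0$ is complete with respect to a non-zero-divisor $t$, then $\KK(\Nuc(A_0))=\lim_k\KK(A_0/t^k)$.

\item \emph{Rigidity} \cite{Gab92}, \cite[\S3]{BCM20}. The functor $K/p$ is invariant under henselian surjections of $\Z[1/p]$-algebras. Inverting the Bott element in the $p$-completion of $\Sigma^\infty_+B\mu_{p^\infty}$ defines a $p$-complete hypersheaf of rings $KU_p$ on finite $\Z_p^\times$-sets. Its pullback to $\mathrm{Spec}\,\Z[1/p]$ maps to $L_{K(1)}K$, extending the map that sends a $\mu_{p^\infty}$-torsor to its line bundle. This identifies $L_{K(1)}K$ of any strictly henselian local $\Z[1/p]$-algebra with the spectrum $KU_p$.
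\end{enumerate}

We work in the category of $p$-complete \'etale hypersheaves of spectra, with completed tensor products and pullbacks. An object $M$ is called \emph{$m$-connective} if $M/p$ is so in the usual sense. By (b), the spectra $M(U')$ are then $(m-c)$-connective for a constant $c$. By Theorem~\ref{descent}, $E_X=L_{K(1)}\KK(\Nuc(-))$ is a ring in this category. The first step is proved as in \cite[\S5]{And23}.

\begin{lemma}\label{ku}
$E_X$ is the pullback of $KU_p$.
\end{lemma}

\begin{proof}
Let $A$ be the ring of an affinoid in $\Et_X$, and $A_0$ a ring of definition containing $1/p$ and a pseudo-uniformizer $t$. By (d) and (e), both $\KK(A_0)$ and $\KK(\Nuc(A_0))$ are $K(1)$-equivalent to $\KK(A_0/t)$. The kernel of $\Nuc(A_0)\to\Nuc(A)$ is generated by the modules $c_0(I,A_0)/t=\bigoplus_IA_0/t$. Under the full embedding $\cD(A_0)\subset\Nuc(A_0)$, it thus agrees with the kernel of $\cD(A_0)\to\cD(A)$. Comparing localization sequences gives $L_{K(1)}K(A)=L_{K(1)}\KK(\Nuc(A))$. The \'etale stalks of $\cO_X$ are strictly henselian, so by (e) the map from the pullback of $KU_p$ is an equivalence on stalks modulo $p$.
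\end{proof}

Put $u=1+p\in\Z_p^\times$. As $\Z_p^\times$ is abelian, $u$ acts on every sheaf on finite $\Z_p^\times$-sets. We obtain a ring automorphism $\psi$ of $E=E_X$. The non-zero homotopy sheaves of $E_{\mathrm{tor}}=\fib(E\to E[1/p])$ are $\pi_{2m-1}=\Q_p/\Z_p(m)$. Let $\Fil^mE$ be the $p$-completion of $\tau_{\ge2m-1}E_{\mathrm{tor}}$. If $M$ is $2m$-connective, then $M_{\mathrm{tor}}$ is $(2m-1)$-connective in the usual sense. So $\Fil^mE$ is the universal $2m$-connective object over $E$, and the filtration is multiplicative and preserved by $\psi$. We have $\gr^mE=\Z_p(m)[2m]$, on which $\psi$ acts by $u^m$.

We rationalize by the exact lax monoidal functor $M_\Q(U)=(M(U')[1/p])^{h\Lambda}$. It receives a map from $M$ and commutes with $f_*$, and $M_\Q(U)=M(U)[1/p]$ if $M$ is bounded above. The cover $U'$ is there only to deal with real residue fields when $p=2$.

\begin{definition}
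A \emph{weighted presheaf} is a filtered presheaf $M$ of rational spectra with an automorphism $\psi$, such that on each object:
\begin{enumerate}[(i)]
\item $\Fil^mM$ becomes arbitrarily connective as $m\to\infty$;
\item $M/\Fil^mM$ becomes arbitrarily coconnective as $m\to-\infty$;
\item $\psi$ acts on $\pi_*\gr^mM$ by $u^m$.
\end{enumerate}
\end{definition}

The next lemma is the classical eigenspace argument for Adams operations.

\begin{lemma}\label{weights}
A weighted presheaf has a canonical splitting $M\simeq\bigoplus_m\gr^mM$, compatible with all filtered equivariant maps and pairings.
\end{lemma}

\begin{proof}
Say that $N$ has weight $m$ if $\psi-u^m$ is locally nilpotent on $\pi_*N$. The inclusion of such objects has the right adjoint $N^{(m)}=\fib(N\to N[(\psi-u^m)^{-1}])$. Weights add under tensor products, so the diagram
\[M\longleftarrow\bigoplus_m(\Fil^mM)^{(m)}\longrightarrow\bigoplus_m\gr^mM\]
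is compatible with maps and pairings. Each homotopy group of $M$ or $\Fil^mM$ has a finite filtration on whose quotients $\psi$ acts by distinct powers of $u$. It is thus the sum of its eigenspaces, and $(-)^{(m)}$ picks out the one for $u^m$. Both arrows are therefore equivalences.
\end{proof}

The presheaf $E_\Q$ is weighted. We obtain the multiplicative Chern character
\[\ch\colon\KK(\Nuc(-))\longrightarrow E_\Q\simeq\cH_X:=\bigoplus_m R\Gamma(-,\Q_p(m))[2m].\]
The splitting used in \cite{And23} is $\Z_p^\times$-equivariant, so it is also the decomposition into eigenspaces of $\psi$, and it gives the same character.

\begin{lemma}\label{line}
For a line bundle $\mathcal L$ one has $\ch(\mathcal L)=\exp(c_1(\mathcal L))$.
\end{lemma}

\begin{proof}
By the Kummer sequence, $\Sigma^\infty_+B\mu_{p^\infty}\to\Sigma^\infty_+B\mathbb G_m$ is a $p$-adic equivalence. Under it, the map $\mathcal L\mapsto[\mathcal L]$ to $E$ becomes the canonical map in (e). That map is equivariant, and $u$ acts on $\mu_{p^\infty}$ as the $u$-th power, so $\psi[\mathcal L]=[\mathcal L]^u$. The reduced part $\Sigma^\infty B\mu_{p^\infty}$ is $2$-connective, and its bottom class gives the identification $\gr^1E=\Z_p(1)[2]$. So $[\mathcal L]-1$ lifts to $\Fil^1$, with image $c_1(\mathcal L)$ in $\gr^1$. Hence $\log\ch(\mathcal L)$ has eigenvalue $u$ and equals $c_1(\mathcal L)$.
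\end{proof}

We come to the central step. Measuring the difference between two direct images by a single class is the point of view of bivariant theories \cite{FM81}.

\begin{theorem}\label{tau}
To every proper map $f\colon X\to Y$ one can attach a class $\tau_f\in\pi_0\cH_X(X)$, compatible with admissible base change, such that $\ch\circ f_!\simeq f_\sharp(\tau_f\cdot\ch(-))$ as maps of presheaves on $\Et_Y$.
\end{theorem}

\begin{proof}
Let $Q=f_*\mathbf 1$ be the direct image of the unit sheaf. By (b), $f_*$ lowers connectivity by a bounded amount, and so $Q$ is bounded below. We claim that
\[Q\otimes N\longrightarrow f_*f^*N\]
is an equivalence for $N=\mathbb F_p$, $\gr^mE_Y$, $\Fil^mE_Y$ and $E_Y$. It is one for finite spectra, and both sides lower connectivity by a bounded amount. The spectrum $\mathbb F_p$ has finite skeleta, so the claim holds for it. It then holds for $\gr^mE_Y$, which modulo $p$ is locally a shift of $\mathbb F_p$, and for $\Fil^mE_Y$ by connectivity again. Finally, both sides preserve the colimit $E_Y=\colim\Fil^{-m}E_Y$, the right side because $E_Y/\Fil^{-m}E_Y$ becomes arbitrarily coconnective.

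By Lemma~\ref{ku}, $f^*E_Y=E_X$. Thus $f_*E_X=Q\otimes E_Y$, and the linear map $f_!\colon f_*E_X\to E_Y$ is a global section of $B=\underline{\Hom}(Q,E_Y)$. Put $\Fil^mB=\underline{\Hom}(Q,\Fil^mE_Y)$, and let $\psi$ act through $E_Y$. By the claim and (c),
\[\gr^mB=\underline{\Hom}_{\Z_p}\bigl(f_*\Z_p,\Z_p(m)[2m]\bigr)=f_*\Z_p(m+e)[2m+2e].\]
The filtration is complete, so this formula and (b) give condition (i) for $B_\Q$. Condition (ii) holds because $Q$ is bounded below, and (iii) is clear. So $B_\Q$ is weighted, and Lemma~\ref{weights} gives $B_\Q\simeq f_*\cH_X$. Let $\tau_f$ be the image of $f_!$.

The evaluation pairing $B\otimes(Q\otimes E_Y)\to E_Y$ is filtered and equivariant. On graded pieces it is $(\tau,a)\mapsto f_\sharp(\tau a)$, by (c). The desired formula now follows from the compatibility of Lemma~\ref{weights} with pairings.

Let $f'$ be an admissible base change of $f$, along $g\colon Y'\to Y$. The map $g^*Q\to Q'$ of bounded below objects is an equivalence after tensoring with $\mathbb F_p$, by (b), and hence an equivalence. It induces a filtered equivariant map $B\to g_*B'$. This sends $f_!$ to $f'_!$ by (a), and it is pullback on graded pieces by (c). So $\tau_{f'}$ is the pullback of $\tau_f$.
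\end{proof}

It remains to compute $\tau_f$. For closed immersions we use deformation to the normal cone \cite{BFM75}; for projective bundles and blow-ups of adic spaces see \cite{Zav24}. For smooth maps we use the diagonal, as is done in complex geometry; compare \cite[Lecture 15]{CS26}.

\begin{lemma}\label{todd}
\begin{enumerate}[(i)]
\item If $i\colon Z\to Y$ is a closed immersion with normal bundle $N$, then $\tau_i=\Td(N)^{-1}$.
\item If $q\colon X\to Y$ is smooth and proper with relative tangent bundle $T_q$, then $\tau_q=\Td(T_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider first the zero section $s\colon Z\to\mathbb P(N\oplus\cO)$. It is cut out transversally by a section of the bundle $N(1)$, of rank $r$ say, and $s^*N(1)=N$. The formula for divisors in (c) and the splitting principle give $s_\sharp1=c_r(N(1))$. By the Koszul resolution and Lemma~\ref{line},
\[s_\sharp\tau_s=\ch(s_!1)=c_r(N(1))\cdot\Td(N(1))^{-1}=s_\sharp\bigl(\Td(N)^{-1}\bigr).\]
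Direct image along the bundle projection is a left inverse of $s_\sharp$, so $\tau_s=\Td(N)^{-1}$.

In general, blow up $Y\times\mathbb P^1$ along $Z\times\{\infty\}$. The blow-up contains $Z\times\mathbb P^1$, and a quasi-compact open neighbourhood $D$ of it is smooth over $\mathbb P^1_S$. The fibres of $Z\times\mathbb P^1\to D$ over $0$ and $\infty$ are the restrictions of $i$ and $s$ to open neighbourhoods of $Z$. So $\tau_i$ and $\tau_s$ are the restrictions to $0$ and $\infty$ of one class on $Z\times\mathbb P^1$. They agree by the projective bundle formula.

(ii) The projection $\mathrm{pr}_1\colon X\times_YX\to X$ is an admissible base change of $q$, so its class is $\mathrm{pr}_2^*\tau_q$. The diagonal $\Delta$ is a section of it with normal bundle $T_q$. By (i) and the projection formula,
\[1=\ch(\mathrm{pr}_{1!}\Delta_!1)=\mathrm{pr}_{1\sharp}\bigl(\mathrm{pr}_2^*\tau_q\cdot\Delta_\sharp\Td(T_q)^{-1}\bigr)=\tau_q\cdot\Td(T_q)^{-1}.\qedhere\]
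\end{proof}

\begin{proof}[Proof of Theorem~\ref{grr}]
Factor $f$ as the graph $X\to X\times_SY$, whose normal bundle is $f^*T_Y$, followed by the smooth proper projection to $Y$. Theorem~\ref{tau}, Lemma~\ref{todd} and the projection formula give
\[\ch\circ f_!\simeq f_\sharp\bigl(\Td(X)\cdot f^*\Td(Y)^{-1}\cdot\ch(-)\bigr)\simeq\Td(Y)^{-1}\cdot f_\sharp\bigl(\Td(X)\cdot\ch(-)\bigr)\]
on $\Et_Y$. Multiply by $\Td(Y)$ and take the direct image to $S$.
\end{proof}

\appendix
\section{\'Etale and Nisnevich covers}

This appendix contains the geometry used for descent. An \'etale map is locally an open immersion followed by a finite \'etale map. We use the following standard facts; see \cite[\S2.4, \S8.2]{KL15} and \cite[Proposition 5.4.53]{GR03}.
\begin{enumerate}[(G1)]
\item \'Etale maps are open and have finite discrete fibres. In particular they do not raise Krull dimension. They induce finite separable extensions of completed residue fields.
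\item If $x'$ is a generization of $x$, then $\kappa(x')=\kappa(x)$.
\item The local ring $\cO_{X,x}$ is henselian, and base change is an equivalence between finite \'etale algebras over $\cO_{X,x}$ and over $\kappa(x)$.
\end{enumerate}
The first lemma and its corollary go back to \cite{dJvdP96}; see also \cite[\S8.2]{KL15}.

\begin{lemma}\label{refine}
Let $V\to X$ be \'etale, and let $x$ lie in its image. There is a Galois cover $U'\to U$ of an affinoid neighbourhood of $x$ such that $U'$ is covered by opens admitting $X$-maps to $V$.
\end{lemma}

\begin{proof}
After shrinking, $V$ is open in a finite \'etale cover $W\to U$ of constant degree $d$, and $V\to U$ is surjective. Let $U'$ be the $\mathfrak S_d$-torsor of trivializations of $W$. Then $V\times_UU'$ is a disjoint union of $d$ opens of $U'$, and these cover $U'$.
\end{proof}

\begin{corollary}\label{generate}
A presheaf on $\Et_X$ is a sheaf if it satisfies descent for open covers and for Galois covers of affinoids.
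\end{corollary}

\begin{proof}
By Mayer--Vietoris it satisfies descent for all Galois covers. The sieves for which a given presheaf satisfies descent after every base change form a topology \cite[Appendix C]{Hoy14}. By Lemma~\ref{refine}, this topology contains all \'etale covers.
\end{proof}

Following \cite{And23}, an \'etale cover $\{Y_i\to X\}$ is \emph{Nisnevich} if every map $\Spa(k,k^+)\to X$ from an affinoid field with $k^+$ henselian lifts to some $Y_i$.

\begin{lemma}\label{onesheet}
Let $\{Y_i\to X\}$ be a Nisnevich cover and $x\in X$. There is a quasi-compact open $V$ in some $Y_i$, with open and closed diagonal $\Delta$, such that $x$ lies in the image of $V$ but not in that of $V\times_XV\smallsetminus\Delta$.
\end{lemma}

\begin{proof}
Extend the valuation of $x$ from $\kappa=\kappa(x)$ to a separable closure $\kappa^s$. Let $D$ be the decomposition group; its fixed field is the henselization of $\kappa$. Lift the completed henselization to some $Y_i$, and let $y$ be the image of the closed point. We obtain a $\kappa$-embedding of valued fields $\kappa(y)\to\kappa^s$ that is fixed by $D$. By the conjugacy of extensions of valuations \cite[\S3.2]{EP05}, $D$ acts transitively on such embeddings. So there is only one.

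Choose a quasi-compact neighbourhood $V$ of $y$ that contains no other point over $x$ and is open in a finite \'etale cover of an open of $X$. Its diagonal is open and closed. Let $z\in V\times_XV$ lie over $x$, and embed $\kappa(z)$ in $\kappa^s$ as a valued field. The two projections induce the same embedding of $\kappa(y)$, so $z\in\Delta$.
\end{proof}

\section{A criterion for hypercompleteness}

The aim of this appendix is to show that \'etale sheaves of modules over $LK$ are hypercomplete. Tensor products of presheaves are formed objectwise. For a profinite group $G$, let $\mathcal T_G$ be the site of finite continuous $G$-sets. We cite the following results.

\begin{theorem}\label{cm}
Let $k$ be a field with $\mathrm{vcd}_p\,k<\infty$ and absolute Galois group $G$.
\begin{enumerate}[(i)]
\item On a spectral space of finite Krull dimension, a sheaf of spectra with vanishing stalks is zero \cite[\S3]{CM21}.
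\item Among $p$-local sheaves on $\mathcal T_G$, the hypersheaves are stable under colimits and under tensoring with any sheaf \cite[Proposition 4.17, Corollary 4.40]{CM21}.
\item $L\KK$ is a hypersheaf on the \'etale site of $k$ \cite[Theorem 7.14]{CM21}.
\item $\mathrm{TC}/p$ is a hypersheaf on the \'etale site of any ring \cite[Theorem 5.16]{CM21}, and $K(B,I)/p\simeq\mathrm{TC}(B,I)/p$ for every henselian pair $(B,I)$ \cite[Theorem A]{CMM21}.
\end{enumerate}
\end{theorem}

The schemes $\mathrm{Spec}\,\cO_{X,x}$ are not assumed to satisfy any finiteness condition. So we first pass from fields to arbitrary henselian rings, by the rigidity argument of \cite{CM21}.

\begin{lemma}\label{hensel}
Let $(A,\mathfrak m)$ be a henselian local ring with residue field $k$ as above, and identify $\mathcal T_G$ with its finite \'etale site. For every presheaf $M$ on $\mathcal T_G$, the sheafification of $LK\otimes M$ is hypercomplete.
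\end{lemma}

\begin{proof}
Let $\mathcal I$ be the class of $p$-local presheaves with hypercomplete sheafification. By (ii) it is a tensor ideal, stable under shifts and colimits. It contains all bounded above presheaves. In particular it contains $\Q$, and so all rational presheaves. Hence $N\in\mathcal I$ as soon as $N/p\in\mathcal I$.

By (iv), $\mathcal I$ contains $B\mapsto K(B,\mathfrak mB)_{(p)}$. As $L$ is smashing, it contains $B\mapsto LK(B,\mathfrak mB)$. By (iii) it contains $B\mapsto L\KK(B/\mathfrak mB)$, and hence $B\mapsto LK(B/\mathfrak mB)$, since $\KK/K$ is bounded above. Thus $LK\in\mathcal I$.
\end{proof}

Recall that $\cK(U)=LK(\cO(U))$. Call a presheaf $M$ on $\Et_X$ a \emph{weak $\cK$-module} if the unit map $M\to\cK\otimes M$ has a retraction.

\begin{theorem}\label{criterion}
Suppose that $X$ has finite Krull dimension and that $\mathrm{vcd}_p\,\kappa(x)<\infty$ for all $x$. Then every \'etale sheaf $\cF$ of spectra which is a weak $\cK$-module is hypercomplete.
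\end{theorem}

\begin{proof}
Let $\cF^h$ be the hypercompletion, and put $H=\fib(\cF\to\cF^h)$. The homotopy sheaves of $H$ vanish. So do those of $\cK\otimes H$, as one sees by writing $\cK$ as a colimit of shifts of representables. Hence $\cK\otimes\cF\to\cF\to\cF^h$ extends over $\cK\otimes\cF^h$. The extension is a retraction of the unit map, because this can be checked after restriction to $\cF$. So $\cF^h$ is also a weak $\cK$-module.

We must show that $H=0$. The hypotheses pass to all objects of $\Et_X$, so it suffices to prove $H(X)=0$. By Theorem~\ref{cm}(i), it suffices to show that the ordinary stalk of $H$ at each $x\in X$ vanishes.

Let $G$ be the absolute Galois group of $\kappa(x)$. By (G3), $\mathcal T_G$ is the category of germs at $x$ of finite \'etale covers $V$ of neighbourhoods of $x$. A presheaf $M$ on $\Et_X$ thus defines a presheaf
\[M_x(V)=\colim_{U\ni x}M(V\times_XU)\]
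on $\mathcal T_G$, where $U$ runs over the affinoid neighbourhoods of $x$. This construction is exact and preserves tensor products, and $\cK_x$ is the presheaf $LK$ on finite \'etale $\cO_{X,x}$-algebras. We shall show that $H_x=0$; its value on the final object is the stalk in question.

\emph{Step 1: if a sheaf $M$ is a weak $\cK$-module, then $M_x$ is a hypersheaf.} The presheaf $M_x$ takes finite disjoint unions to products. So it is a sheaf if it satisfies descent for each torsor $V'\to V$ under a finite group $\Gamma$. Represent the torsor by a Galois cover of affinoids. The spectra $M(V'\times_XU)$ and their colimit are $\Gamma$-equivariant retracts of $\cK(V')$-modules. By Theorem~\ref{cmnn}(ii), their Tate constructions vanish. Their homotopy fixed points are therefore homotopy orbits, which commute with the colimit. Thus $M_x(V)=M_x(V')^{h\Gamma}$.

The sheaf $M_x$ is a retract of the sheafification of $\cK_x\otimes M_x$, so it is hypercomplete by Lemma~\ref{hensel}. Applying this to $\cF$ and $\cF^h$, we find that $H_x$ is a hypersheaf on $\mathcal T_G$. It remains to see that its stalk is zero.

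\emph{Step 2: the stalk of $H_x$ vanishes.} This stalk is $\colim H(V_\lambda)$ for a cofiltered system of finite \'etale covers $V_\lambda\to U_\lambda$. Here the $U_\lambda$ are cofinal among the neighbourhoods of $x$, and the algebras $\cO(V_\lambda)\otimes_{\cO(U_\lambda)}\kappa(x)$ are fields $\kappa_\lambda$ exhausting a separable closure of $\kappa(x)$.

The space $T=\lim|V_\lambda|$ is spectral, of dimension at most $\dim X$. A quasi-compact open $O\subset T$ comes from compatible opens $O_\lambda\subset V_\lambda$ for large $\lambda$. The rule $O\mapsto\colim H(O_\lambda)$ satisfies Mayer--Vietoris, so it is a sheaf on $T$. We want its global sections to vanish. By Theorem~\ref{cm}(i), it suffices to show that its stalk at each point $(v_\lambda)\in T$ is zero.

Let $\alpha\in\pi_*H(O_\lambda)$ with $v_\lambda\in O_\lambda$. The class $\alpha$ vanishes on an \'etale cover. By Lemma~\ref{refine}, after shrinking $O_\lambda$ there is a Galois cover $O'\to O_\lambda$ such that $\alpha$ vanishes on the members of an open cover of $O'$. The points $v_\mu$ lie over a generization of $x$, so $\kappa(v_\mu)=\kappa_\mu$ by (G2). For large $\mu$, the cover $O'$ therefore splits over $\kappa(v_\mu)$. By (G3) it has a section over a neighbourhood of $v_\mu$ in $V_\mu$. So $\alpha$ vanishes near $v_\mu$, as required.
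\end{proof}

\end{document}
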